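# How Accurately Is the Quantum Hall Insulator Quantized?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum Hall insulator combines a diverging longitudinal resistivity with a Hall resistivity close to $h/e^2$. Simulations by Levy and Meir of a network with dephasing probability $\epsilon$ per link indicated that the quantization becomes exact in large samples for every $\epsilon>0$. In this work we treat the infinite network analytically, with proofs. We show that $\rho_{xy}$ stays finite as $\rho_{xx}\to\infty$ for every $\epsilon>0$, and that it is quantized up to an error of order $(1-\epsilon)^4$, uniformly in $\rho_{xx}$. This error does not vanish, and we find its coefficient in closed form across the whole transition. Deep in the insulator we obtain an exact formula for $\rho_{xy}$ at arbitrary dephasing, which grows as $1/\epsilon$ when incoherent events become rare.

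---

The transition out of the integer quantum Hall state [1] is commonly pictured in terms of puddles of Hall liquid, whose chiral edges exchange electrons at saddle points of the potential [2]. Strong tunneling gives a Hall plateau and weak tunneling gives an insulator. Experiments find that $\rho_{xy}$ can keep its plateau value well into this insulator [3].

The two extreme regimes are understood. Without interference, $\rho_{xy}$ is exactly quantized [4,5]. With full coherence it grows exponentially with sample size, roughly as $\rho_{xx}^{1/3}$ in simulations [6] and as $\rho_{xx}^{1/2}$ on a hierarchical lattice [7] (see also [8]). Between these regimes the evidence is numerical or phenomenological, and it conflicts. Pryadko and Auerbach [6] joined coherent blocks by Ohm's law and concluded that quantization needs a dephasing length $L_\phi$ shorter than a puddle. Levy and Meir [9] attached current-conserving reservoirs [10] to the network and concluded that $\rho_{xy}\to h/e^2$ whenever the sample is much larger than $L_\phi$. Kubo-formula simulations have also found a quantized insulator near the critical point [11].

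Here we determine the bulk resistivity of the network with reservoirs. Puddles occupy the sites $x\in\mathbb Z^2$, saddles occupy the bonds $b$, and the squares are voids. The contacts $k=0,1,2,3$ of a puddle face east, north, west and south. Its link $k$ runs counterclockwise from contact $k$ to contact $k+1$, and borders what we call its void $k$. The tunneling probability is

$$\mathcal T_b=\frac{\tau w_b}{1+\tau w_b},$$

where the $w_b$ are independent and identically distributed in $[1/\Lambda,\Lambda]$. The links carry independent uniform phases. We also give the two tunneling amplitudes of each saddle independent uniform phase factors $e^{\pm i\alpha_b}$, which could be absorbed into the links.

Let $U_{ef}$ be the unitary amplitude for a step from link $f$ to link $e$, and let $W_{ef}=|U_{ef}|^2$. Ref. [9] has two reservoirs per saddle. We place one on each link, entered with probability $\epsilon$. Put $q=r^2=1-\epsilon$. In units $e=h=1$, the scattering matrix between reservoirs and the currents they inject at potentials $\mu$ are

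$$S=-r+\epsilon\,U(1-rU)^{-1},\qquad I_e=\sum_f|S_{ef}|^2(\mu_e-\mu_f).\tag{1}$$

The sample is $\{0,\dots,L\}^2$, with $\mathcal T_b=0$ on the bonds leaving it. The reservoirs of a boundary puddle $x$ are held at $-E\cdot x$, and all the others have $I_e=0$. The mean current density $J=-L^{-2}\sum_e x(e)I_e=\sigma^LE$ defines the conductivity. With $B(\nu,\mu)=\sum_e\nu_eI_e(\mu)$, we have $E'\cdot\sigma^LE=L^{-2}B(\nu,\mu)$ for any $\nu$ with boundary values $-E'\cdot x$. We write $\rho_{xx}+i\rho_{xy}=1/(\sigma_{xx}-i\sigma_{xy})$, and $\langle\cdot\rangle$ denotes the disorder average. We prove three statements.

**(A)** *As $L\to\infty$, $\sigma^L$ converges in mean to a nonrandom tensor. The functions $\rho_{xy}$ and $\tau\rho_{xx}>0$ are real analytic for $\tau\ge0$, $0<\epsilon\le1$, including at $\tau=0$. For each $\epsilon_0>0$ there is a constant $C$ such that*

$$|\rho_{xy}-1|\le\frac{C\,(1-\epsilon)^4}{(1+\tau)^2}\qquad\text{for all }\tau>0,\ \epsilon\ge\epsilon_0.\tag{2}$$

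**(B)** *For identical saddles, with any $0<\mathcal T<1$,*

$$\rho_{xy}=1-2(1-\mathcal T)^2\left[\frac4\pi-1+\Big(2-\frac4\pi\Big)\mathcal T(1-\mathcal T)\right](1-\epsilon)^4+O\big((1-\epsilon)^5\big).\tag{3}$$

**(C)** *Let $\varphi_x$ be the phase around puddle $x$, let $a=(1-\epsilon)^2$, and let*

$$P_x=\frac{1-a^2}{h_x},\qquad h_x=|1-ae^{i\varphi_x}|^2,$$

*be its broadened density of states. In the resistor network with conductances $g_{xy}=w_{xy}P_xP_y$, let $\psi^1,\psi^2$ be the stream functions of unit mean currents along the two axes. Let $A_x$ be the signed area of the quadrilateral traced by $(\psi^1,\psi^2)$ on the four voids around $x$. Then $A_x\ge0$, $\langle A_x\rangle=1$, and*

$$\rho_H\equiv\lim_{\tau\to0}\rho_{xy}=\langle A_0/P_0\rangle,\qquad \frac{1-a}{1+a}\le\rho_H\le\frac{1+a}{1-a}.\tag{4}$$

*There are constants $0<\gamma<1$ and $\gamma'>0$ such that, as $\epsilon\to0$,*

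$$\epsilon\,\rho_H\to\gamma,\qquad \epsilon^2\lim_{\tau\to0}\tau\rho_{xx}\to\gamma'.\tag{5}$$

Thus any dephasing produces a Hall insulator, and strong dephasing produces a nearly quantized one. However, $\rho_{xy}-1$ is analytic and not identically zero, so exact quantization holds only on a set of measure zero in the $(\tau,\epsilon)$ plane. Jacobian-weighted averages like (4) are known for classical composites in weak fields [12]. A Hall resistivity set by single grains is known for granular metals [13]. In (4) the local factor $1/P_x$ is an interference effect.

We first express $B$ through local differences of the potentials. Regard $\mu,\nu$ as diagonal matrices, and put $\tilde\mu=S^\dagger\mu S-\mu$ and $D_\mu=U^\dagger[\mu,U]$. With $G=(1-rU)^{-1}$ we have $[\mu,S]=\epsilon G[\mu,U]G$ and $S^\dagger G=G^\dagger U^\dagger$. Hence $\tilde\mu=\epsilon G^\dagger D_\mu G$. Unitarity gives

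$$B(\nu,\mu)+B(\mu,\nu)=\operatorname{Tr}\tilde\nu\tilde\mu,\qquad B(\nu,\mu)-B(\mu,\nu)=\operatorname{Tr}(\nu S^\dagger\mu S-\mu S^\dagger\nu S).$$

Since $[\mu,\nu]=0$, the $r$ derivative of the last trace is $\operatorname{Tr}X[\tilde\mu,\tilde\nu]$, where $X=S^\dagger\partial_rS=\sum_{n\ge1}r^{n-1}(U^n-U^{-n})$.

At $r=0$ that trace equals $\sum W_{ef}(\nu_f\mu_e-\mu_f\nu_e)$. Draw a vertex for each link and an arrow for each allowed step. The faces $F$ of this graph are quadrilaterals, one for each puddle, saddle and void. Give them the weights $M_F=1$, $\mathcal T_b$ and $0$, respectively. Then $W_{ef}$ is the weight to the left of its arrow minus the weight to the right. Let $\mathsf A_F(\nu,\mu)$ be the signed area of the image of $F$ under $e\mapsto(\nu_e,\mu_e)$. Integrating over $r$, we find

$$B(\nu,\mu)=\tfrac12\operatorname{Tr}D_\nu\Pi D_\mu\Pi+\sum_FM_F\mathsf A_F(\nu,\mu)+\tfrac12\int_0^r\operatorname{Tr}X\Pi\,(D_\mu\Pi D_\nu-D_\nu\Pi D_\mu)\,dr'.\tag{6}$$

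Here $\Pi=\epsilon GG^\dagger=\sum_{n\in\mathbb Z}r^{|n|}U^n$ lies between $(1-r)/(1+r)$ and its inverse, and the integrand is evaluated at $r'$. The last two terms of (6) are antisymmetric.

To include $\tau=0$, put $t=\sqrt\tau$ and write $\mu_e=V_{x(e)}+tu_e$, with $u$ summing to zero on each puddle. Let $\xi(\mu)=(\nabla V,u)$. Tunneling amplitudes carry a factor $t$, so $D_\mu/t$ is a local linear function of $\xi$, analytic at every real $t$. Moreover,

$$\operatorname{Tr}D_\mu^2/\tau=\sum_{e,f}W_{ef}(\mu_e-\mu_f)^2/\tau$$

is bounded above and below by multiples of $\|\xi\|^2$. Therefore (6) reads $B=\tau\,(\xi(\nu),\mathcal A_L\xi(\mu))$. The same formula defines an operator $\mathcal A$ on the infinite lattice. The following properties hold uniformly in $L$ and in the disorder, for $(t,r)$ in compact subsets of $\mathbb R\times(-1,1)$.

1. $\|\mathcal A_L\|\le C$ and $(\xi,\mathcal A_L\xi)\ge c\|\xi\|^2$.
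2. Truncating the series for $\Pi$ and $X$ approximates $\mathcal A_L$ in norm by operators of finite range. Away from the boundary these coincide with the truncations of $\mathcal A$.
3. With $U^\dagger$ replaced by $U^{-1}$, the operator $\mathcal A_L$ is bounded and holomorphic in a complex neighborhood of each $(t,r)$. This holds because $\|U^{\pm1}\|\le1+C|\operatorname{Im}t|$.

The limit $L\to\infty$ now follows by the corrector method [14]. Consider the Hilbert space of square-integrable fields $\xi$ that are stationary, meaning covariant under translations of the disorder. Those that come from potentials of zero mean slope form a subspace $\mathcal H_0$. It is the closure of the fields $\xi(\chi)$ with $\chi$ bounded and stationary. By property 1 and the Lax–Milgram theorem, there is a unique $\xi^E\in(-E,0)+\mathcal H_0$ with $\mathcal A\xi^E\perp\mathcal H_0$. This *bulk solution* has mean slope $-E$ and draws no current from any reservoir.

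Approximate $\xi^E$ within $\delta$ by $(-E,0)+\xi(\chi)$, and set $\chi$ to zero on the boundary puddles. Call the resulting field $\hat\xi$, and let $\xi_L$ be the true solution in the sample. The difference $\zeta=\xi_L-\hat\xi$ comes from a potential vanishing on the boundary, so

$$c\|\zeta\|^2\le(\zeta,\mathcal A_L\zeta)=(\zeta,\mathcal A\xi^E-\mathcal A_L\hat\xi).$$

By properties 1 and 2, the second argument on the right has mean square norm at most $C\delta^2L^2+o(L^2)$ in the sample. As $\delta$ is arbitrary,

$$L^{-2}\big\langle\|\xi_L-\xi^E\|^2\big\rangle\to0.\tag{7}$$

The ergodic theorem then gives $E'\cdot\sigma^LE\to\tau\langle\xi^{E'}\cdot\mathcal A\xi^E\rangle$. Rotation by $90^\circ$ leaves only $\sigma_{xx}$ and $\sigma_{xy}$, and property 1 gives $\sigma_{xx}\ge c\tau$. The same argument applies to ordinary resistor networks with stationary ergodic conductances bounded above and away from zero.

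By properties 1 and 3 and a Neumann series, $\langle\sigma^L\rangle/\tau$ is bounded and holomorphic in neighborhoods independent of $L$. Vitali's theorem shows that the limit is analytic, and that *its Taylor coefficients may be computed at finite $L$*. The limit is even in $t$, by the gauge transformation $(-1)^{x_1+x_2}$. It is even in $r$, because the gauge transformation $(-1)^k$ sends $U$ to $-U$. Hence $\sigma/\tau$ is analytic in $\tau$ and $\epsilon$.

We next expand in $\tau$. On a four-vector indexed by $k$, let $(Zv)_k=v_{k-1}$. Put

$$p_d=\frac{\epsilon q^d}{1-q^4}\quad(d=0,\dots,3),\qquad p=\sum_dp_dZ^d=\epsilon(1-qZ)^{-1}.$$

Summing over windings of an isolated puddle gives the following probabilities, where $d$ counts the reservoirs passed on the way, apart from full turns:

- reservoir to contact, or contact to reservoir: $Pp_d$;
- reservoir to a different reservoir: $\epsilon Pp_d$;
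- contact to a different contact: $Pq^d/(1-q^4)$.

Write $\mu=V+v$ and $\nu=V'+v'$, where $v=tu$. To first order, $B(V',V)=\tau\sum_bg_b\nabla_bV'\nabla_bV$, with $g_b$ as in (C). This form is symmetric, so $\sigma_{xy}=O(\tau^2)$. Also $\sigma_{xx}=\tau\bar g+O(\tau^2)$, where $\bar g$ is the conductivity of the resistor network. This proves the analyticity claimed in (A).

The $\tau^2$ coefficient of $\sigma^L$ is obtained by eliminating $v$ and evaluating the second-order form on the solutions $V,V'$ of the resistor network. At an interior puddle $y$, let $j_k=g_k(V_y-V_k)$ be the current leaving through contact $k$. It is conserved, so $j=(1-Z)\psi$, with $\psi_k$ the stream function on void $k$. The probabilities above give the leading contributions of this puddle:

$$B(v',v)=P\,(v',p(1-Z)v),\qquad B(v',V)=\tau(v',pj),\qquad B(V',v)=\tau(j',Zpv).$$

Hence $v=-\tau\psi/P$ up to a constant. Eliminating $v$ therefore contributes

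$$-\tau^2(j',Zp\,\psi)/P.\tag{8}$$

The remaining antisymmetric term comes from $\Theta_{zx}-\Theta_{xz}$, where $\Theta_{zx}$ is the total transmission from the reservoirs of $x$ to those of $z$. By unitarity this antisymmetric flow is divergence free. So is each coefficient in its expansion in the independent amplitudes $t_b=\sqrt{\mathcal T_b}$. By gauge invariance, the bonds of a monomial meet each site an even number of times. Up to fourth order there are three cases.

- A monomial supported on one bond, or on two disjoint bonds, carries no divergence-free flow.
- The product of the four amplitudes around a void is Holstein's interference term [15]. It carries the factors $e^{\pm i\alpha_b}$, while $V$ and $V'$ are independent of $\alpha$. Its average vanishes.
- For two bonds meeting at $y$, the flow is a circulation around a triangle of puddles. It is fixed by the transmission between the two outer puddles. From contact $k$ of $y$ to contact $k+d$, this transmission is $\tau^2g_kg_{k+d}\,q^d/[P_y(1-q^4)]$.

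The contribution of a circulation is unchanged by adding constants to $V$ and $V'$, so we may set $V_y=V'_y=0$. Up to symmetric terms, the triangles centered at $y$ then contribute

$$-\tau^2\big(j',(1-qZ)^{-1}j\big)/P.\tag{9}$$

Now $Zp+(1-qZ)^{-1}(1-Z)=1$. So (8) and (9) add up to $-\tau^2(j',\psi)/P$, whose antisymmetric part is

$$\frac{\tau^2}{2P}\sum_k(\psi'_{k-1}\psi_k-\psi_{k-1}\psi'_k).$$

This is $\tau^2/P$ times the area of the quadrilateral. Boundary puddles contribute $o(L^2)$ by (7). Thus $\sigma_{xy}=\tau^2\bar g^2\langle A_0/P_0\rangle+O(\tau^3)$, which gives the formula in (4).

To see that the weights are nonnegative we use Tutte's theorem, in the following form [16]. Map the boundary vertices of a triangulated disk, in order, to the corners of a strictly convex polygon. If every interior vertex is mapped to an average of its neighbors with positive weights, then the piecewise linear map is one-to-one.

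The pair $(\psi^1,\psi^2)$ is harmonic on the lattice of voids, with weights $1/g_b$. Solve this problem in a box, with boundary values $(x_2,-x_1)$. Add diagonals of small weight, make the boundary strictly convex, apply the theorem, and remove both perturbations. Every quadrilateral then has nonnegative area, and the areas add up to that of the box. By (7), $A_0\ge0$ and $\langle A_0\rangle=1$. The bounds in (4) follow from the range of $P_0$.

For weak dephasing, $P_x$ is small except on rare resonant puddles. To obtain (5) we must show that these puddles do not carry all the weight. Use the rescaled resistances $R_{xy}=h_xh_y/w_{xy}\le16\Lambda$, and let $j$ be the bulk current with unit mean along an axis. By Thomson's principle it minimizes the dissipation per site, which is therefore at most $16\Lambda$. We claim that, for a bond $b$ at the origin and any set $\Gamma$ of phases with probability $|\Gamma|$,

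$$\langle j_b^2\,\mathbf 1(\varphi_0\in\Gamma)\rangle\le C|\Gamma|,\qquad\text{with }C\text{ independent of }\epsilon.\tag{10}$$

Call $x$ bad if $\sin^2(\varphi_x/2)<\delta$, fixing $\delta$ so that this has probability $\beta=1/150$. Good sites have $h_x\ge\sin^2(\varphi_x/2)\ge\delta$. Let $\mathcal C$ consist of the origin and all bad sites reached from it through bad sites, in steps of graph distance at most two. Put $n=|\mathcal C|$. At most $144^n$ sets of size $n$ are possible, so $\mathcal C$ is almost surely finite.

Let $F$ be the set of bonds touching $\mathcal C$. Let $\partial$ be the set of bonds leaving the union of $\mathcal C$ and its neighbors. Then $|F|\le4n$ and $|\partial|\le12n$, and each bond of $\partial$ joins two good sites.

Work in a finite sample with fixed boundary voltages, with $\mathcal C$ away from the boundary. Replace the phases on $\mathcal C$ by any good ones, obtaining resistances $R'$ and currents $j'$. Put $N=\|j'\|_{F\cup\partial}$ and $Y=\|j-j'\|_\partial$, in Euclidean norms. A current driven by a potential has no cycles, so it decomposes into paths that end on the sample boundary. Hence $|j_b|\le\sum_\partial|j|$ for $b\in F$, and $\|j-j'\|_F\le8n(Y+N)$.

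The field $Rj-R'j'$ is the gradient of a function vanishing on the boundary, so it is orthogonal to $j-j'$. Consequently

$$\frac{\delta^2}{\Lambda}Y^2\le\sum R(j-j')^2=\sum_F(R'-R)\,j'(j-j')\le128\Lambda\,nN(Y+N).$$

It follows that $Y\le CnN$, and so $j_b^2\le Cn^3\sum_{F\cup\partial}R'j'^2$.

For a given set $\mathcal C$, average this inequality over the original phases and over the good replacements. The original phases on $\mathcal C$ cost a factor $|\Gamma|\beta^{n-1}$, and removing the condition on the replacements costs $(1-\beta)^{-n}$. Then average over the position of the origin and use (7). The left side of (10) is at most

$$C|\Gamma|\sum_n144^n\,n^4\beta^{n-1}(1-\beta)^{-n}.$$

The series converges, which proves (10).

Now $h_x/a=(1-a)^2/a+4\sin^2(\varphi_x/2)$ decreases as $a\uparrow1$. So do the resistances $\hat R=R/a^2$ and their minimal dissipation $m(a)$. For $a<a'$, minimality gives

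$$\Big\langle\sum\hat R(a')\,(j^a-j^{a'})^2\Big\rangle\le m(a)-m(a'),$$

with the sum over the two bonds of a cell. The right side tends to zero as $a\uparrow1$. Where both ends of a bond have $\sin^2(\varphi/2)\ge\delta'$, its resistance is bounded below. The rest of the probability space contributes $O(\sqrt{\delta'})$ to $\langle j_b^2\rangle$, by (10). Hence $j^a$ converges in mean square, and $A_0$ converges in mean to some $A_*\ge0$ with $\langle A_*\rangle=1$. Since $1-a^2\simeq4\epsilon$, we obtain (5) with

$$\gamma=\langle A_*\sin^2(\varphi_0/2)\rangle\in(0,1),\qquad \gamma'=\tfrac1{16}\lim_{a\to1}m(a).$$

The last limit is positive, because the limiting current is nonzero and the limiting resistances are almost surely positive. This completes (C).

We turn to strong dephasing, at fixed $\tau>0$. At $q=0$ the form is $B_0=(\nu,\mathcal L\mu)$, with $\mathcal L=1-W$. Its bulk solution follows Ref. [5]. Let $V$, $j$ and $\psi$ now solve the resistor network with conductances $g_b=\tau w_b$. Set $\mu_e=V-\psi$, evaluated on the puddle and the void that border $e$. If $f_k$ is the neighbor's incoming link at contact $k$, then

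$$\mu_{k-1}-\mu_k=j_k,\qquad \mu_{k-1}-\mu_{f_k}=j_k/g_k+j_k=j_k/\mathcal T_k .$$

Therefore $\mathcal L\mu=0$. Taking $\nu$ constant on puddles shows that $J$ is the mean tunneling current. Write plane vectors as complex numbers. The mean gradient of $\psi$ is $iJ$, so $\rho_{xy}=1$.

For $q>0$, expand $|S_{ef}|^2$ in pairs of paths. Each intermediate link brings a factor $r$. Pairs of identical paths sum to $\epsilon^2W(1-qW)^{-1}$, which gives the form

$$B^{\rm cl}=B_0-q\,(\mathcal L^T\nu,(1-qW)^{-1}\mathcal L\mu).$$

For small $q$ this form has properties 1–3. Its second term vanishes when $\mathcal L\mu=0$, so it has the same bulk solution and conductivity as $B_0$.

Two distinct paths with the same ends have at least four intermediate links in total. Equality requires one path to be a single step and the other to circle one plaquette, that is, one puddle or void. Hence $\delta B=B-B^{\rm cl}=O(q^2)$.

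A pair survives the phase average only if its two paths contain the same intermediate links, with multiplicity. Where two such paths first separate, each must later return to that saddle. Each then has at least five intermediate links, so the phase average of $\delta B$ is $O(q^5)$.

The solutions of $B^{\rm cl}$ do not depend on the phases. The first-order change of $\langle\sigma^L\rangle$ is therefore $O(q^5)$, and the second-order change is $O(q^4)$. Thus $\rho_{xy}-1=O(q^4)$ for every $\tau>0$. By joint analyticity, $(\rho_{xy}-1)/q^4$ is continuous on the compact set $0\le\tau\le1$, $\epsilon_0\le\epsilon\le1$. This proves (2) for $\tau\le1$. The range $\tau>1$ is treated below by symmetry.

For identical saddles we can compute the coefficient. Put $g=\mathcal T/(1-\mathcal T)$, so that $\sigma_0=1/(g^{-1}+i)$. Let $z_F$ be the amplitude for one turn around a plaquette $F$. Then

$$\delta B=q^2\sum_F2\operatorname{Re}z_F\,(\nu,\mathcal L_F\mu)+O(q^3).$$

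Consider a puddle $F$, for which $|z_F|=(1-\mathcal T)^2$, and let $o_k$ be the neighbor's outgoing link at contact $k$. The operator $\mathcal L_F$ has the form (1), with weights

$$1-\mathcal T\ \ (k-1\to k),\qquad \mathcal T\ \ (f_k\to k),\qquad \mathcal T\ \ (k-1\to o_k),\qquad -\mathcal T\ \ (f_k\to o_k).$$

The last sign follows from unitarity of the saddle. If $\mathcal L\mu=0$ and $\mathcal L^T\nu=0$, the only nonzero components are

$$(\mathcal L_F\mu)_{o_k}=\mu_k-\mu_{k-1},\qquad(\mathcal L_F^T\nu)_{f_k}=\nu_{k-1}-\nu_k.$$

Different plaquettes have uncorrelated $z_F$. Second-order perturbation theory therefore changes $E'\cdot\sigma E$ by

$$-2q^4|z_F|^2\,(\mathcal L_F^T\nu,\chi),\qquad \mathcal L\chi=\mathcal L_F\mu,\tag{11}$$

for each of the two plaquettes of a cell. As $L\to\infty$, the potentials $\mu$ and $\nu$ tend to bulk solutions, by (7) and its analogue for $\mathcal L^T$. The source $\mathcal L_F\mu$ is neutral. By property 1, $\chi$ is therefore bounded in energy and tends to the finite-energy response of the infinite network.

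Subtract a constant from $\mu$ so that $\mu_{k+2}=-\mu_k$ on $F$. Represent such four-vectors by $\mu_0+i\mu_1$. Then $Z=i$, and the scalar product becomes $2\operatorname{Re}(\bar\nu\mu)$. The bulk solution has $\mu=-(1+i)J/2$ with $J=\sigma_0E$. The adjoint solution is $V'+\psi'$, and has $(1-Z)\nu=J'=\bar\sigma_0E'$.

Substitute $\chi=\mu\mathbf 1_F+V-\psi$ into (11), with new unknowns $V$ and $\psi$. The equation becomes that of the uniform resistor network, except that the four bonds of $F$ carry the currents $g(V_F-V_k)+s_k$, where

$$s=(1+g-Z)\mu=-\tfrac12[2+g(1+i)]J.$$

The sources form two perpendicular dipoles, which by symmetry do not affect each other. Two sites at distance two along an axis of the unit square lattice have resistance $2\kappa$, with $\kappa=1-2/\pi$ [17]. Taking $V_F=0$, we get $V_k=\kappa s_k/g$ and $\psi=(1-\kappa)(1+i)s/2$. Since $\chi_{f_k}=V_k-\psi_k$, the expression (11) gives the puddle contribution to $\delta\rho=-\delta\sigma/\sigma_0^2$:

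$$\delta\rho_{\rm p}(\mathcal T)=2q^4(1-\mathcal T)^4\left[\frac\kappa g-\frac{(1-\kappa)(1+i)}2\right]\big[2+g(1+i)\big].$$

Reflection in a line of links exchanges puddles with voids, and $\mathcal T$ with $1-\mathcal T$. It also conjugates $\delta\sigma$. Because $\overline{\sigma_0(1-\mathcal T)}=i\sigma_0(\mathcal T)/g$, the voids contribute $-\overline{\delta\rho_{\rm p}(1-\mathcal T)}/g^2$. The imaginary part of the sum is

$$2q^4(1-\mathcal T)^4\big[(2\kappa-1)(1+g^2)-2(1-\kappa)g\big],$$

which is (3).

The two expansions check each other. For identical saddles and small $a$, the density of states $P_0$ has mean one and variance $2a^2$. A change $\delta P_0$ changes $A_0$ by $2(1-\kappa)\delta P_0$. Equation (4) then gives $\rho_H\simeq1-2(4/\pi-1)a^2$, which agrees with (3) at $\mathcal T=0$.

These results may seem to conflict with the series and parallel argument of Ref. [9]. There the Hall resistance $R_{xy}$ saturates with the length, and approaches unity inversely with the width. We offer a macroscopic explanation, which is not part of the proofs.

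Suppose an Ohmic rectangle is fed along two sides by ideal Hall liquids. Adding the stream function to the potential lowers $\rho_{xy}$ by one everywhere and turns the leads into perfect electrodes. Hence

$$R_{xy}=1+\mathcal G\,(\rho_{xy}-1),$$

where $\mathcal G$ is the classical shorting factor for probes at the middle of the free sides [18]. When $|\rho_{xy}-1|\ll\rho_{xx}$, this factor tends to one for long samples and to $0.74\times$ length/width for wide ones. Both trends therefore occur *whatever* the bulk $\rho_{xy}$. For a square, $\mathcal G\approx0.68$ at every size, so the deviation is not removed.

We finally consider the symmetry between the two sides of the transition, whose connection with quantization is well known [3,19]. The reflection used above maps the network to one with $\tau^*=1/\tau$ and $w^*=1/w$. It preserves the first and last terms of (6), and replaces $M_F\mathsf A_F$ by $(M_F-1)\mathsf A_F$. The sum of all the areas is a boundary term. It leaves the bulk equations unchanged and equals $\det(E',E)$ per cell. Allowing for the reversed orientation, we get $\sigma_{xx}^*=\sigma_{xx}$ and $\sigma_{xy}^*=1-\sigma_{xy}$. Inverting these tensors gives

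$$\Delta\equiv\frac{\rho_{xy}-1}{\rho_{xx}}=\frac{\rho^*_{xy}-1}{\rho^*_{xx}},\qquad \rho_{xx}\,\rho_{xx}^*=\frac1{1+\Delta^2}.\tag{12}$$

For $\tau>1$ we already know that $|\rho^*_{xy}-1|\le Cq^4$ and $\rho^*_{xx}\ge c\tau$. Then (12) gives $|\rho_{xy}-1|\le Cq^4/\tau^2$, which completes (A).

The quantity $q^4$ is the probability of circling a puddle without dephasing. For a perimeter $\ell$ it can be written as $e^{-\ell/L_\phi}$. The quantization error thus falls exponentially as temperature or bias shortens $L_\phi$, and its bound does not deteriorate as $\rho_{xx}$ grows. This agrees with the experimental trends discussed in Ref. [9]. By (12), the relation $\rho_{xx}\rho^*_{xx}=1$ is more robust still, and fails only at order $q^8$. At the self-dual point $\mathcal T=1/2$, Eq. (3) gives the leading interference correction to the semicircle value,

$$\sigma_{xx}=\frac12+\Big(\frac3{4\pi}-\frac18\Big)q^4+O(q^5).$$

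When $L_\phi\gg\ell$, Eq. (5) gives instead $\rho_{xy}\propto(\tau\rho_{xx})^{1/2}$. Deep in the insulator this confirms, for a microscopic model, the criterion for quantization proposed in Ref. [6].

One limit remains open. In (5) the tunneling goes to zero before $\epsilon$ does. By (A) this already gives open sets of parameters, with $\tau>0$ and $\epsilon>0$, on which the bulk $\rho_{xy}$ is as large as we please. We have not determined its behavior as $\epsilon\to0$ at fixed $\tau$. At the critical point, that limit would connect the expansion above to the conductivity of the coherent transition.

---

**References**

[1] K. v. Klitzing, G. Dorda and M. Pepper, Phys. Rev. Lett. **45**, 494 (1980).

[2] J. T. Chalker and P. D. Coddington, J. Phys. C **21**, 2665 (1988).

[3] D. Shahar *et al.*, Solid State Commun. **102**, 817 (1997); M. Hilke *et al.*, Nature **395**, 675 (1998).

[4] A. M. Dykhne and I. M. Ruzin, Phys. Rev. B **50**, 2369 (1994).

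[5] E. Shimshoni and A. Auerbach, Phys. Rev. B **55**, 9817 (1997).

[6] L. P. Pryadko and A. Auerbach, Phys. Rev. Lett. **82**, 1253 (1999).

[7] U. Zülicke and E. Shimshoni, Phys. Rev. B **63**, 241301(R) (2001).

[8] P. Cain and R. A. Römer, Europhys. Lett. **66**, 104 (2004).

[9] R. Levy and Y. Meir, *Theory of the Quantum Hall Insulator*, arXiv:1005.5245.

[10] M. Büttiker, Phys. Rev. B **33**, 3020 (1986).

[11] J. Song and E. Prodan, EPL **105**, 37001 (2014).

[12] D. J. Bergman, in *Percolation Structures and Processes*, edited by G. Deutscher, R. Zallen and J. Adler (1983); M. Briane, D. Manceau and G. W. Milton, J. Math. Anal. Appl. **339**, 1468 (2008).

[13] M. Yu. Kharitonov and K. B. Efetov, *Hall resistivity of granular metals*, arXiv:cond-mat/0609736.

[14] G. C. Papanicolaou and S. R. S. Varadhan, in *Random Fields* (North-Holland, 1981), p. 835; R. Künnemann, Commun. Math. Phys. **90**, 27 (1983).

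[15] T. Holstein, Phys. Rev. **124**, 1329 (1961).

[16] W. T. Tutte, Proc. London Math. Soc. **13**, 743 (1963); M. S. Floater, Math. Comp. **72**, 685 (2003).

[17] J. Cserti, Am. J. Phys. **68**, 896 (2000).

[18] I. Isenberg, B. R. Russell and R. F. Greene, Rev. Sci. Instrum. **19**, 685 (1948).

[19] E. Shimshoni, *The Quantized Hall Insulator: a "Quantum" Signature of a "Classical" Transport Regime?*, arXiv:cond-mat/0406703.
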